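\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}{Question}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Corollary}

\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sQ}{\mathcal Q}
\DeclareMathOperator{\ch}{ch}

\title{Regular surfaces with small Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a regular projective surface $X$ with nef canonical divisor, over any field of characteristic $p\geq5$, satisfies $12(p-4)^2\chi(\OO_X)\geq(p^2-12p+23)K_X^2$. We also construct surfaces of general type over $\F_p(t)$ that attain equality. In particular, Castelnuovo's inequality $\chi(\OO_X)>0$ holds for all regular surfaces of general type in characteristic $p$ exactly when $p\geq11$.
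\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Regular surfaces}
Two inequalities underlie the geography of complex surfaces. Castelnuovo's states that $\chi(\OO_X)\geq0$ unless $X$ is ruled, and that $\chi(\OO_X)>0$ if $X$ is of general type. The Miyaoka--Yau inequality $K_X^2\leq9\chi(\OO_X)$, for $K_X$ nef, is its optimal quantitative form.

Over an imperfect field, birational geometry has to deal with surfaces that are \emph{regular}, meaning that their local rings are regular, but that are not smooth. Such a surface may become non-normal or non-reduced over the algebraic closure. Its Euler characteristic is then unrelated, a priori, to that of any smooth surface, and theorems over algebraically closed fields do not bound it. Maddock \cite{Mad} showed that the classical values can really be missed, by constructing regular del Pezzo surfaces with $\chi(\OO_X)=0$.

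\subsection{New results}
We determine the characteristics in which Castelnuovo's inequality holds over all fields, and we find the optimal inequality of Miyaoka--Yau type in every characteristic $p\geq5$.

\begin{maintheorem}
Let $p\geq5$ be a prime.
\begin{enumerate}
\item There is a regular, geometrically integral surface $X_p$ over $\F_p(t)$ with ample canonical divisor and
$$K_{X_p}^2=(p-4)^2,\qquad \chi(\OO_{X_p})=\frac{p^2-12p+23}{12}.$$
\item Every regular surface $X$ with $K_X$ nef, over any field of characteristic $p$, satisfies
\begin{equation}\label{main}
\chi(\OO_X)\ \geq\ \frac{p^2-12p+23}{12\,(p-4)^2}\,K_X^2 .
\end{equation}
If equality holds and $K_X^2>0$, then the normalization of the reduced geometric base change of $X$ is $\PP^2$, and $K_X$ pulls back to $\OO_{\PP^2}(p-4)$.
\end{enumerate}
\end{maintheorem}

The first few extremal surfaces have the following invariants.
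$$\begin{array}{c|ccccc}
p&5&7&11&13&17\\ \hline
K^2&1&9&49&81&169\\
\chi(\OO)&-1&-1&1&3&9
\end{array}$$
Together with examples in characteristics $2$ and $3$, the theorem settles the sign of the Euler characteristic in each non-negative Kodaira dimension.

\begin{maincorollary}
Consider regular surfaces over fields of characteristic $p>0$.
\begin{enumerate}
\item There is one of general type with $\chi(\OO_X)\leq0$ if and only if $p\leq7$.
\item There is one of Kodaira dimension $0$ with $\chi(\OO_X)<0$ if and only if $p\leq3$. The same holds in Kodaira dimension $1$. In particular, $h^1(X,\OO_X)\leq2$ if $K_X\equiv0$ and $p\geq5$.
\item If $p\geq11$ and $\chi(\OO_X)<0$, then $X$ is birational to a conic bundle over a regular curve of arithmetic genus at least $2$.
\end{enumerate}
\end{maincorollary}

For $p=2,3$, part (2) of the Corollary shows that no inequality $\chi(\OO_X)\geq cK_X^2$ holds for all $X$ with $K_X$ nef. We do not determine whether one holds for the surfaces of general type in these two characteristics.

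\subsection{Motivation from the study of fibrations}
Let $f:\mathcal X\to\mathcal B$ be a fibration of relative dimension two whose total space is smooth, or has terminal singularities. Its generic fibre is a regular surface, however singular the closed fibres are. Statements about regular surfaces therefore apply to all such fibrations. For example, if the generic fibre is of general type and $p\geq11$, the Corollary gives
$$\operatorname{rank}R^1f_*\OO_{\mathcal X}\leq\operatorname{rank}R^2f_*\OO_{\mathcal X}.$$
The surfaces $X_5$ and $X_7$ show that for $p=5,7$ this fails already for threefolds fibred over a curve.

The minimal model program is available for regular surfaces \cite{Tan18}. Their finer classification has mostly been pursued when $-K_X$ is nef: see \cite{PW,BT,Tan26} for del Pezzo surfaces, and \cite{WZ,CWZ} for the case $K_X\equiv0$, where Chen, Wang and Zhang prove that $60K_X\sim0$. To our knowledge, no inequality like \eqref{main} was known for regular surfaces of general type.

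\subsection{The geography of smooth surfaces}
For smooth surfaces in characteristic $p$, the Miyaoka--Yau inequality fails and $c_2$ can be negative. Shepherd-Barron \cite{SB} described the surfaces of general type with $c_2<0$, and deduced $\chi(\OO_X)>0$ apart from a few possible exceptions with $p\leq7$. Gu \cite{Gu} removed these for $p\geq3$. Gu, Sun and Zhou \cite{GSZ} then proved that $K_X^2\leq32\chi(\OO_X)$ for smooth minimal surfaces of general type in every characteristic. The surfaces $X_5$, $X_7$ and $X_{11}$ violate this last bound. Shepherd-Barron's description supplies the base of our induction.

\subsection{Prior examples}
The first irregular examples of del Pezzo type over imperfect fields are those of Schr\"oer \cite{Sch} and Maddock \cite{Mad}. Tanaka \cite{Tan26} recently showed that regular del Pezzo surfaces have unbounded irregularity when $p=2,3$, using quotients of $\PP^2$ by derivations that move the ground field. Our examples for $p=2,3$ are a variant of his. The derivation that defines $X_p$ is the one in Maddock's surface of degree two, moved from a quadric in characteristic $2$ to the plane in characteristic $p$.

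Comparing Euler characteristics along an inseparable cover of degree $p$ is also the method of \cite{Mad} and \cite{Tan26}. Tanaka points out that the field of constants of such a cover can grow by more than a factor $p$, contrary to \cite[Lemma 1.1.3]{Mad}. We place no restriction on this growth.

\subsection{A brief outline}
In \S\ref{s:bounds} we prove \eqref{main} by adjoining $p$th roots to the ground field one at a time, resolving singularities after each step. The delicate step is the one at which the canonical class ceases to be pseudo-effective. There we show that either $K_X$ has large degree on the ruling, or the cover is singular and its singularities raise $\chi(\OO_X)$ by a definite amount. The local estimate needed for this is proved in \S\ref{s:foliations}. It adapts Seidenberg's reduction of singularities \cite{Sei} and the linearization of Rudakov and Shafarevich \cite{RS} to imperfect residue fields; compare Giraud \cite{Gir}. The examples are constructed in \S\ref{s:examples}, where we also deduce the Corollary.

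\bigskip
\begin{center}{\sc Notation}\end{center}
\begin{itemize}
\renewcommand{\labelitemi}{$\cdot$}
\item A \emph{surface} is an integral projective scheme $X$ of dimension $2$ over the field $H^0(X,\OO_X)$, which has characteristic $p>0$. Its Picard number is $\rho(X)$.
\item $e(X):=12\chi(\OO_X)-K_X^2$ for a regular surface $X$. Blowing up a closed point increases $e(X)$ by the degree of the point.
\item $\Omega_X:=\Omega_{X/\F_p}$ is the sheaf of absolute differentials.
\item Pull-backs and intersection numbers of Weil divisors on normal surfaces are those of Mumford. We often omit pull-backs along birational morphisms.
\item For $p\geq5$ we put
$$\lambda:=\frac{4p-7}{(p-4)^2},\qquad A:=(p-1)\lambda-1=\frac{3(p^2-p-3)}{(p-4)^2}.$$
Thus \eqref{main} reads $e(X)\geq-\lambda K_X^2$.
\end{itemize}

\section{Numerical bounds on regular surfaces}\label{s:bounds}

This section proves part (2) of the Main Theorem, granting Proposition \ref{comparison}. We freely use resolution of excellent surfaces \cite{Lip}, and the cone and contraction theorems for regular surfaces \cite{Tan18}.

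\subsection{Adjoining a $p$th root to the ground field}\label{ss:setup}

Let $X$ be a regular surface whose field $k=H^0(X,\OO_X)$ is separably closed with $[k:k^p]<\infty$. Let $t\in k\setminus k^p$. Since $k$ is algebraically closed in $k(X)$, the form $dt\in H^0(X,\Omega_X)$ is non-zero. Let $N\geq0$ be the divisorial part of its zero scheme. We call a closed point of $X$ \emph{special} if the induced map $\OO_X(N)\to\Omega_X$ vanishes there. There are finitely many special points.

Let $\varphi:Y\to X$ be the normalization of $X$ in $k(X)(t^{1/p})$. It is finite and flat of degree $p$. Let $\pi:Z\to Y$ be the minimal resolution, and let $\ell$ be the number of its exceptional curves. Put
$$k':=H^0(Z,\OO_Z),\qquad H:=\varphi^*K_X.$$
\emph{In this situation all degrees, intersection numbers and Euler characteristics are computed over $k$ and then divided by $[k':k]$.} They are thus the usual ones on $Y$ and $Z$, they lie in $\Z[1/p]$ on $X$, and $H^2=pK_X^2$. This scaling does not affect \eqref{main}.

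\begin{proposition}\label{comparison}
In the situation above, assume $p\geq5$.
\begin{enumerate}
\item $\varphi^*N=pC$ for an effective Weil divisor $C$, and $H\sim K_Y+D$ with $D:=(p-1)C$.
\item There is an integer $W\geq0$ such that
\begin{equation}\label{euler}
p\,e(X)=e(Z)+H\cdot D-\frac{p}{p-1}D^2+W.
\end{equation}
If $Y$ is not regular, then $W+\ell\geq p-1$.
\item If $K_X\equiv0$, then $12p\,\chi(\OO_X)\geq12\chi(\OO_Y)-\frac{2p-1}{p-1}K_Y^2$.
\end{enumerate}
If $X$ has no special points, then (1) and \eqref{euler} hold in every characteristic, with $W=0$.
\end{proposition}

Part (1) is a case of the base change formula of \cite{PW}. The proposition is proved in \S\ref{s:foliations}. Since $\frac p{p-1}D^2=(p-1)\varphi^*N\cdot C$, formula \eqref{euler} shows that $12p\,\chi(\OO_X)=H^2+p\,e(X)$ is an integer. As $\chi(\OO_X)\in\Z[1/p]$ and $p\nmid12$, we get
\begin{equation}\label{integral}
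p\,\chi(\OO_X)\in\Z .
\end{equation}

\subsection{Covers that are ruled}

Keep the notation of \S\ref{ss:setup}, with $p\geq5$. Suppose that $Z\to Z_0$ is a sequence of contractions of $(-1)$-curves that ends in a Mori fibre space. We attach to it a nef class $\Lambda$ on $Z$ and integers $r:=-K_Z\cdot\Lambda$ and $g\geq0$.

\begin{lemma}\label{mori}
One of the following holds.
\begin{enumerate}
\item[(a)] $Z_0$ is a smooth conic bundle over a regular curve $B$ of arithmetic genus $g$. We let $\Lambda$ be the class of the fibre over a closed point $b$, divided by $\deg b$. Then $r=2$ and $\Lambda^2=0$.
\item[(b)] $Z_0\cong\PP^2_{k'}$. We let $\Lambda$ be the class of a line and put $g=0$. Then $r=3$ and $\Lambda^2=1$.
\item[(c)] $p\leq7$ and $Z_0$ is a del Pezzo surface of degree at most $5$. We let $\Lambda=-K_{Z_0}$ and put $g=0$. Then $r=\Lambda^2\leq5$.
\end{enumerate}
In each case $\chi(\OO_Z)=1-g$ and $e(Z)\geq\rho(Z)+2-4g$. In case (a), every nef divisor $L$ on $Z$ with $n:=L\cdot\Lambda>0$ satisfies
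\begin{equation}\label{ruled}
L\cdot K_Z-2n(g-1)=L\cdot K_{Z/B}\geq-L^2/n.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $Z_0$ is fibred over a curve $B$. Its fibres are integral conics \cite[Prop.~2.18]{BT}. The closed fibres are defined over separably closed fields of odd characteristic, so they are smooth. Hence $K_{Z_0/B}^2=0$, $\chi(\OO_{Z_0})=1-g$ and $e(Z_0)=4-4g$.

Suppose instead that $Z_0$ is a del Pezzo surface with $\rho=1$. A regular del Pezzo surface is geometrically normal with Du Val singularities if $p\geq5$, and it is smooth if $p\geq11$ \cite{PW,BT}. So $\chi(\OO_{Z_0})=1$. If $Z_0$ is smooth, it is $\PP^2$. If not, note that its geometric base change has $\rho=1$ and is universally homeomorphic to a regular scheme. The henselian local class groups of the base change are therefore $p$-groups. This excludes the types $A_1,A_2,A_3$, so $K_{Z_0}^2\leq9-4$.

In all cases $e(Z_0)\geq\rho(Z_0)+2-4g$, and this inequality persists under blow-ups.

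For \eqref{ruled}, write $L=L_0-\sum a_iE_i$. Here $L_0$ comes from $Z_0$, and $E_i$ is the total transform of the $i$th point blown up, which has degree $d_i$. Since $E_i$ is contained in the fibre over a point of degree at most $d_i$, we have $0\leq a_i\leq n$. Expressing $L_0$ in the basis $K_{Z_0/B},\Lambda$ gives $L_0\cdot K_{Z_0/B}=-L_0^2/n$. Therefore
$$L\cdot K_{Z/B}+L^2/n=\sum a_i(1-a_i/n)d_i\geq0.\qedhere$$
\end{proof}

The class $\Lambda$ has integral degree on every curve. Assume now that $K_X$ is nef, and put
$$n:=H\cdot\Lambda,\qquad\Gamma:=\pi_*\Lambda.$$
Then $\Gamma$ is nef, $H\cdot\Gamma=n$ and $\Gamma^2\geq\Lambda^2$. The next lemma is where the factor $p-1$ in Proposition \ref{comparison}(1) is used.

\begin{lemma}\label{small}
In case (a) or (b), suppose that $n+r\leq p-2$. Then there is a $\pi$-exceptional curve $S$ with $0<S\cdot\Lambda<p$, and
$$\Gamma^2\ \geq\ \gamma:=\Lambda^2+\frac{p-1-n-r}{p},\qquad e(Z)+W\geq p+2-4g.$$
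\end{lemma}

\begin{proof}
Take $K_Y=H-D$, and choose canonical divisors on all models of $Y$ compatibly. The integral divisor $\Delta:=H-K_Z$ is effective, because $D\geq0$ and $K_Z$ is $\pi$-nef. Since $\Delta\cdot\Lambda=n+r$, some component $S$ of $\Delta$, with coefficient $\delta$, satisfies
$$0<\delta\,(S\cdot\Lambda)\leq n+r\leq p-2.$$
The coefficients of $D$ are divisible by $p-1$, so $S$ is exceptional. Thus $Y$ is not regular. The bound on $e(Z)+W$ now follows from $\rho(Z)\geq\ell+1$, Lemma \ref{mori} and Proposition \ref{comparison}(2).

The algebraic closure $k_S$ of $k'$ in $k(S)$ equals $k'$. Indeed, it is purely inseparable over $k'$. In case (a) the extension $k(S)/k(B)$ has degree less than $p$, so $k_S\subseteq k(B)$. In case (b) the degree $[k_S:k']$ divides $S\cdot\Lambda$.

Starting from $X$, blow up the successive centres $x_1,x_2,\dots$ of the valuation of $S$ until the centre is a curve. Let $\tilde X$ be the result and $\tilde Y$ its normalization in $k(Y)$. Let $E_j$ be the pull-back to $\tilde Y$ of the total transform of $x_j$, and let $\mu_j$ be the multiplicity of $S$ in $E_j$. The $E_j$ are mutually orthogonal. Also $-E_j^2=p\deg x_j\leq p$, since $k(x_j)\subseteq k_S=k'$.

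Proposition \ref{comparison}(1), applied to $\tilde X$, shows that the coefficients of $H+\sum E_j-K_{\tilde Y}$ are divisible by $p-1$. Hence $\delta+\sum\mu_j\geq p-1$. On a common resolution of $\tilde Y$ and $Z$ we have $E_j\cdot\Lambda\geq\mu_j$. The classes $E_j$ and $\Gamma-\Lambda$ lie in the negative definite space spanned by the curves exceptional over $Y$. So Bessel's inequality gives
$$\Gamma^2-\Lambda^2=-(\Gamma-\Lambda)^2\geq\sum_j\frac{(E_j\cdot\Lambda)^2}{-E_j^2}\geq\frac1p\sum_j\mu_j\geq\frac{p-1-n-r}{p}.\qedhere$$
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{step}
In the situation of \S\ref{ss:setup}, let $p\geq5$ and let $K_X$ be nef. Assume either that $K_Z$ is not pseudo-effective, or that the minimal model of $Z$ satisfies \eqref{main}. Then $X$ satisfies \eqref{main}. If equality holds for $X$ and $K_X^2>0$, then either
\begin{enumerate}
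\item $Z=Y\cong\PP^2_{k'}$ and $H$ has degree $p-4$, or
\item $K_Z\equiv H$ and equality holds for $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $h:=H^2$, $u:=-H\cdot K_Y$ and $d:=K_Y^2$. The numbers $h$ and $u$ are integers. By \eqref{euler},
\begin{equation}\label{theta}
\begin{aligned}
\Theta&:=p(p-1)\bigl(e(X)+\lambda K_X^2\bigr)\\
&\phantom{:}=(p-1)\bigl(e(Z)+W\bigr)+Ah-(p+1)u-pd .
\end{aligned}
\end{equation}
We must show that $\Theta\geq0$. We have $h+u=H\cdot D\geq0$, and $dh\leq u^2$ by the Hodge index theorem. It follows that
\begin{equation}\label{negu}
d\leq-u\leq h\qquad\text{if }u\leq0\text{ and }H\not\equiv0 .
\end{equation}
(If $h=0$ here, then $u=0$, and the index theorem gives $d\leq0$.)

\smallskip
\emph{Step 1: $K_Z$ is pseudo-effective.}
Then $u\leq0$. The conclusion of \eqref{negu} also holds if $H\equiv0$, since in that case $D=0$. Let $P$ be the pull-back to $Z$ of the canonical divisor of its minimal model. Both $K_Z-P$ and $H-K_Z$ are effective, so $P^2\leq P\cdot H\leq-u$. By hypothesis $e(Z)\geq-\lambda P^2\geq\lambda u$. Hence
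$$\Theta\geq(A+1)u+Ah-(p+1)u+pu=A(h+u)\geq0 .$$
If $\Theta=0<h$, then $Z$ is minimal, it satisfies equality, and $K_Z^2=K_Z\cdot H=H^2$. This gives (2).

\smallskip
From now on $K_Z$ is not pseudo-effective, and we use Lemmas \ref{mori} and \ref{small}.

\smallskip
\emph{Step 2: $H\equiv0$.}
We first check that $\chi(\OO_Y)\geq1$. We have $\chi(\OO_Y)=1-g+h^0(R^1\pi_*\OO_Z)$, so we may assume $g\geq1$. Lemma \ref{small} provides an exceptional curve $S$ whose degree over $B$ is prime to $p$. By the trace, $H^1(B,\OO_B)$ injects into $H^1(S,\OO_S)$. This map factors through $H^0(R^1\pi_*\OO_Z)$, so $h^0(R^1\pi_*\OO_Z)\geq g$.

Next, $0\leq-K_Y\cdot\Gamma\leq r$, because $-K_Y\equiv D$ and $\pi^*K_Y\geq K_Z$. In case (a), Lemma \ref{small} gives $\Gamma^2\geq(p-3)/p\geq2/5$. In the other cases $\Gamma^2\geq\Lambda^2$. Thus $d\leq r^2/\Gamma^2\leq10$. Proposition \ref{comparison}(3) now gives $12p\,\chi(\OO_X)\geq12-\frac94\cdot10>-12$, and \eqref{integral} forces $\chi(\OO_X)\geq0$.

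\smallskip
From now on $H\not\equiv0$. Then $n\geq1$ for every choice of $Z_0$. Otherwise we would be in case (a), with $H$ a positive multiple of $\Lambda$, and the exceptional curve of Lemma \ref{small} would have $H\cdot S>0$. Put $\sigma:=h/n^2$.

\smallskip
\emph{Step 3: a lower bound when $g\geq1$.}
By \eqref{ruled}, $u/n+2g-2\leq\sigma$. We claim that
$$4(p-1)(g-1)+(p+1)u+pd\ \leq\ 2(p-1)(n+1)\sigma .$$
If $u\leq0$, then \eqref{negu} gives $(p+1)u+pd\leq0$ and $2g-2\leq(n+1)\sigma$. If $u>0$, then $u\leq h/n$, so $d\leq u/n$. The left side is then at most $2(p-1)(n+1)(2g-2+u/n)$. This proves the claim, and \eqref{theta} yields
\begin{equation}\label{G0}
\begin{gathered}
\Theta\geq(p-1)\bigl(e(Z)+W+4g-4\bigr)+\sigma G_0(n),\\
G_0(n):=An^2-2(p-1)(n+1).
\end{gathered}
\end{equation}
The first summand is non-negative by Lemma \ref{mori}.

\smallskip
\emph{Step 4: a lower bound when $g=0$.}
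Now $e(Z)\geq3$. If $u\leq0$, then $\Theta>0$ by \eqref{negu}. So let $u>0$.

For $s>h/u$, the class $H+sK_Z$ has negative degree on $H$, so it is not pseudo-effective. Run the minimal model program for this class. As $H$ and its push-forwards are nef, every step is $K$-negative. We reach a Mori fibre space $Z_0$ with $n<sr$. Since $n$ and $r\leq5$ are integers, taking $s$ close to $h/u$ gives
$$u\leq rh/n,\qquad\text{and hence}\qquad h\geq1,\quad d\leq r^2\sigma .$$

In case (c) the index theorem gives $rh\leq n^2$, so $u^2\leq5h$ and $d\leq5$. Also $e(Z)\geq7$. Thus
$$\Theta\geq2p-7+Ah-(p+1)\sqrt{5h}.$$
This is positive, since $h\geq1$ and $(p,A)$ is $(5,51)$ or $(7,13)$.

In cases (a) and (b) we obtain
\begin{equation}\label{Gr}
\begin{gathered}
\Theta\geq(p-1)\bigl(e(Z)+W\bigr)+\sigma G_r(n),\\
G_r(n):=An^2-r(p+1)n-pr^2 .
\end{gathered}
\end{equation}

\smallskip
\emph{Step 5: $n+r\geq p-1$.}
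Here $An\geq A(p-4)>3p+9$. If $r=2$, then $n\geq p-3$, and so
$$G_0(n)>(p+11)n-2(p-1)>0,\qquad G_2(n)>(p+7)n-4p>0 .$$
Hence $\Theta\geq0$, with strict inequality if $h>0$.

If $r=3$, then $\sigma\leq1$ by the index theorem. The function $G_3$ is increasing for $n\geq p-4$, and $G_3(p-4)=-3(p-1)$. So \eqref{Gr} gives $\Theta\geq0$. Equality forces $e(Z)=3$ and $n=p-4$, which is alternative (1).

\smallskip
\emph{Step 6: $n+r\leq p-2$.}
We show that $\Theta>0$. Lemma \ref{small} and the index theorem give $\sigma\leq1/\gamma$ and $e(Z)+W\geq p+2-4g$. By \eqref{G0} and \eqref{Gr}, it suffices to prove that
$$G_0(n)+(p-1)(p-2)\gamma\quad(g\geq1),\qquad G_r(n)+(p-1)(p+2)\gamma\quad(g=0)$$
are positive. We use $(p-1)(p-2)\geq p(p-3)$ in the first expression. In the second we use $(p-1)(p+2)=p(p+1)-2$ and $\gamma\leq r-1$. The three quantities are then bounded below by
\begin{align*}
F_0&=An^2-(3p-5)n+p^2-8p+11,\\
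F_2&=An^2-3(p+1)n+p^2-6p-5,\\
F_3&=An^2-4(p+1)n+2p^2-11p-8 .
\end{align*}

Let $p\geq11$. Then
$$\frac{3(p+1)^2}{A}=p^2-5p-1+\frac{8p+13}{p^2-p-3}<p(p-5).$$
Completing the square gives $An^2-j(p+1)n>-j^2p(p-5)/12$ for $j=3,4$. Using $n\geq1$, we get
$$4F_0>p^2-17p+76,\qquad 4F_2>p^2-9p-20,\qquad 3F_3>2p^2-13p-24,$$
and all three bounds are positive.

Let $p=5$. Then $n=1$ and $r=2$, so $F_0=37$ and $F_2=23$.

Let $p=7$. Then
$$F_0=13n^2-16n+4,\qquad F_2=13n^2-24n+2,\qquad F_3=13n^2-32n+13,$$
and only the case $g=0$, $n=1$ remains. In it $1\leq h\leq1/\gamma$, which forces $r=2$ and $h\leq2$. By definition $\Theta=72p\,\chi(\OO_X)+8h$, while \eqref{Gr} gives $\Theta\geq54-31h$. Hence $72p\,\chi(\OO_X)\geq-24$. By \eqref{integral} we have $\chi(\OO_X)\geq0$, so $\Theta>0$.
\end{proof}

\subsection{Proof of the bound}

Bounds of the following kind are due to Shepherd-Barron \cite{SB} and Gu \cite{Gu}. We derive the one that we need from the former's structure theorem.

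\begin{lemma}\label{smooth}
A smooth surface $X$ with $K_X$ nef, over an algebraically closed field of characteristic $p\geq5$, satisfies \eqref{main}. The inequality is strict if $K_X^2>0$.
\end{lemma}

\begin{proof}
If $K_X^2=0$, then $e(X)\geq0$ by the classification of surfaces \cite{BM}, since there are no quasi-elliptic fibrations. So assume that $K_X^2>0$ and $e(X)<0$. By \cite{SB}, there is a fibration $X\to B$ over a curve of genus $g\geq2$ whose geometric generic fibre is a singular rational curve. Then $b_1(X)=2g$, so $e(X)\geq4-4g$.

Let $n$ be the degree of $K_X$ on a fibre. By Tate's theorem \cite{Tate}, $p-1$ divides twice the arithmetic genus of the generic fibre, so $n\geq p-3$. Choose a purely inseparable cover $B'\to B$, of degree $q$, such that a resolution $V$ of $X\times_BB'$ is ruled over $B'$. Let $L$ be the pull-back of $K_X$ to $V$. By \eqref{ruled}, and because the conductor is effective,
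$$-qK_X^2/n\ \leq\ L\cdot K_{V/B'}\ \leq\ q\,K_X\cdot K_{X/B}=q\bigl(K_X^2-2n(g-1)\bigr).$$
Therefore
$$-e(X)\leq\frac{2(n+1)}{n^2}K_X^2\leq\frac{2(p-2)}{(p-3)^2}K_X^2<\lambda K_X^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Main Theorem (2)]
The surface $X$ descends to a regular surface over a finitely generated field, and this stays regular over the separable closure. So we may assume that $k=H^0(X,\OO_X)$ is as in \S\ref{ss:setup}. By resolution over $\bar k$, there is a finite purely inseparable extension $l/k$ such that the compositum $l\cdot k(X)$ is the function field of a smooth projective geometrically integral surface over $l$. We argue by induction on $[l\cdot k(X):k(X)]$.

If this degree is $1$, then $l=k$, and $X$ is birational to a smooth surface $V$. The invariants $\chi(\OO)$ and the plurigenera of regular surfaces are birational invariants. So the minimal model of $V_{\bar k}$ has the same $\chi(\OO)$ and $K^2$ as $X$, and Lemma \ref{smooth} applies.

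Otherwise choose $t\in k\setminus k^p$ with $t^{1/p}\in l$, and form $Y$ and $Z$. Then $k'\subseteq l$. If $K_Z$ is pseudo-effective, the induction hypothesis applies to the minimal model of $Z$. In either case Proposition \ref{step} gives \eqref{main}.

Suppose that equality holds and $K_X^2>0$. In alternative (1) of Proposition \ref{step} there is nothing left to prove. In alternative (2), the induction hypothesis says that the normalized reduced geometric base change of $Z$ is $\PP^2$, on which $K_Z\equiv H$ has degree $p-4$. In particular $\rho(Z)=1$, so $Z=Y$ is finite over $X$, and the claim follows.
\end{proof}

\section{Algebraic foliations defined by a constant}\label{s:foliations}

We now prove Proposition \ref{comparison}, keeping the notation of \S\ref{ss:setup}. The singularities of $Y$ lie over the singular points of the foliation $dt=0$, which are the special points. We first compute $W$ when these are as simple as possible, and then follow $W$ through a reduction of singularities.

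The sheaf $\Omega_X$ is locally free, of rank $2+\log_p[k:k^p]$. The conormal sequence of a projective embedding shows that it differs from the virtual cotangent bundle of $X/k$ by a trivial bundle. So $\det\Omega_X\cong\omega_X$, and Riemann--Roch \cite[Cor.~18.3.1]{Ful} gives
\begin{equation}\label{noether}
\ch_2(\Omega_X)=\tfrac12K_X^2-e(X).
\end{equation}
We write $\omega$ for a local generator of $\OO_X(N)\subset\Omega_X$.

\subsection{Points that are not special}\label{ss:regular}

In this subsection $p$ is arbitrary. Let $R$ be the local ring of a closed point that is not special. Choose a $p$-basis $u_0,\dots,u_s$ of $R$, consisting of units, such that we may take $\omega=du_0+\sum_{i\geq1}c_i\,du_i$.

The derivations $\theta_i=u_i(\partial_{u_i}-c_i\partial_{u_0})$, for $i\geq1$, kill $t$. The derivations $[\theta_i,\theta_j]$ and $\theta_i^p-\theta_i$ kill $t,u_1,\dots,u_s$, so they vanish. Decomposing $R$ into joint eigenspaces gives $R=R_0[u_1,\dots,u_s]$, where $R_0$ is the ring of invariants. Hence some $w\in R_0$ completes $u_1,\dots,u_s$ to a $p$-basis, and then $R_0=R^p[w]$.

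Write $t=\sum b_j^pw^j$ and $z=w^{1/p}$. The ring $R[z]$ is regular, because $dw$ does not vanish. It is therefore the local ring of $Y$. Moreover
$$dt=\Bigl(\sum jb_jz^{j-1}\Bigr)^p\,dw .$$
So $\varphi^*N=pC$, where $C$ is the divisor of the section $d(t^{1/p})$ of $\Omega_{Y/X}$. Away from the special points we obtain an exact sequence of vector bundles, as in \cite{Eke,Mad}:
\begin{equation}\label{fourterm}
0\to\varphi^*\OO_X(N)\to\varphi^*\Omega_X\to\Omega_Y\to\OO_Y(C)\to0 .
\end{equation}
Taking determinants proves Proposition \ref{comparison}(1).

Conversely, let $y\in Y$ lie over a closed point $x$, with $k(y)\neq k(x)$. Then $\OO_{Y,y}=\OO_{X,x}[w^{1/p}]$ for some $w$ whose residue is not a $p$th power. The form $dw$ is proportional to $dt$ and does not vanish at $x$, so $x$ is not special. Thus the residue field of a special point contains $k'$, and \emph{its degree is a positive integer.}

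\begin{proof}[Proof of Proposition \ref{comparison}(3)]
The sheaf $\sE=\varphi_*\OO_Y$ is locally free. Let $F$ be the absolute Frobenius of $X$. Away from the special points, $F^*\sE$ is locally $R[z]/(z-w)^p$. Its nilradical $J$ satisfies $J/J^2\cong\OO_X(N)$, by $z-w\mapsto dw$. Saturating the powers of $J$ gives a filtration of $F^*\sE$ on all of $X$. Its quotients are subsheaves of finite colength in $\OO_X(jN)$, for $0\leq j<p$. Hence
$$p^2\ch_2(\sE)\leq\tfrac12\sum_{j<p}j^2N^2 .$$
Since $N^2=pC^2$, this says that $12\ch_2(\sE)\leq\frac{2p-1}{p-1}D^2$. If $K_X\equiv0$, then $D^2=K_Y^2$ and $\chi(\OO_Y)=p\,\chi(\OO_X)+\ch_2(\sE)$.
\end{proof}

\subsection{Special points of order one}\label{ss:orderone}

From now on $p\geq5$. Let $(R,\m)$ be the completed local ring of a special point. Its residue field $\kappa$ is separably closed. Choose parameters $x,y$ and lifts $a_i$ of a $p$-basis of $\kappa$. Then $R=\kappa[[x,y]]$ for the coefficient field that contains the $a_i$, and
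$$\omega=P\,dx+Q\,dy+\sum R_i\,da_i .$$
The ideal $I=(P,Q,R_1,R_2,\dots)$ is $\m$-primary and does not depend on the choices. Let $\nu$ be its Hilbert--Samuel multiplicity. Let $m\geq1$ be the order to which the pull-back of $\omega$ vanishes along the exceptional curve of the blow-up of the point.

Replacing $a_i$ by $a_i-c_i^px-d_i^py$ replaces $(P,Q)$ by $(P+\sum c_i^pR_i,\ Q+\sum d_i^pR_i)$. For general $c_i,d_i\in\kappa$, the new pair generates a reduction of $I$, and the pull-back of $P\,dx+Q\,dy$ also vanishes to order exactly $m$. We call such coordinates \emph{general}.

In general coordinates, $\nu$ is the Milnor number of the plane form $P\,dx+Q\,dy$. On the blow-up, the coefficients of its saturated transform are among those of the saturated transform of $\omega$. A blow-up lowers the total Milnor number of a plane form by $m^2-m-1$; this classical formula \cite[Ch.~1]{Bru} is a computation of $c_2$ and holds over any field. Therefore
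\begin{equation}\label{milnor}
\sum_{x'}\nu(x')\leq\nu-(m^2-m-1),
\end{equation}
where $x'$ runs over the special points on the exceptional curve.

We call the point \emph{simple} if $I=\m$. We call it \emph{nilpotent} if $\omega\equiv x\,dx$ modulo $\m^2\Omega$, for suitable $x$ and $\omega$.

\begin{lemma}\label{orderone}
If $I\not\subseteq\m^2$, then the point is simple or nilpotent. At a simple point all $R_i$ lie in $\m^2$, and in suitable parameters $\omega\equiv\alpha y\,dx+\beta x\,dy$ modulo $\m^2\Omega$, with $\alpha,\beta\in\kappa^*$.
\end{lemma}

\begin{proof}
Use general coordinates. The derivation $\theta=Q\partial_x-P\partial_y$ generates the module of derivations that kill $t$ and all $a_i$. So $\theta^p=f\theta$ for some $f\in R$, and $\theta(f)=0$. Suppose that the linear part of $\theta$ is not nilpotent. Then $f$ is a unit, and dividing $\theta$ by a $(p-1)$st root of $f$ makes $\theta^p=\theta$. So $\m$ is generated by eigenvectors of $\theta$. Since $\theta$ has an isolated zero, both eigenvalues are non-zero, and $(P,Q)=\m$.

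Now write $\omega\equiv x\xi+y\eta$ modulo $\m^2\Omega$, with $\xi,\eta\in\Omega\otimes\kappa$. As $\omega$ is proportional to $dt$, we have $\omega\wedge d\omega=0$. The linear part of this equation is
$$\xi\wedge\eta\wedge dx=\xi\wedge\eta\wedge dy=0 .$$
If $\xi\wedge\eta\neq0$, then $\xi$ and $\eta$ span the same plane as $dx$ and $dy$. The point is simple, $R_i\in\m^2$, and the first paragraph diagonalizes the linear part.

If $\xi\wedge\eta=0$, we may choose $x$ so that $\eta=0$. If $\xi\notin\kappa\,dx$, then in general coordinates the linear part of $\theta$ has non-zero trace. The first paragraph then gives $I=\m$, a contradiction. So the point is nilpotent.
\end{proof}

We call a simple point \emph{radial} if $\alpha+\beta=0$, and \emph{toric} otherwise. A radial point has $m=2$. So a special point with $m=1$ is toric or nilpotent. A curve is \emph{invariant} if $\omega$ restricts to zero on it.

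\begin{lemma}\label{toric}
At a toric point there are parameters $x,y$ and an integer $0<b<p$ such that the completion of $Y$ is the normalization of $R[(xy^b)^{1/p}]$. In particular we may take $\omega=y\,dx+bx\,dy$. Any regular invariant branch may be taken to be $y=0$.
\end{lemma}

\begin{proof}
We first prove the normal form at any simple point that has an invariant branch $y=0$. Then $P=yP'$ with $P'$ a unit, and $R_i=yr_i$ with $r_i\in\m$. The derivations
$$\theta_0=y\partial_y-\frac{Q}{P'}\partial_x,\qquad \theta_i=a_i\Bigl(\partial_{a_i}-\frac{r_i}{P'}\partial_x\Bigr)$$
kill $t$ and preserve $\m$. As in \S\ref{ss:regular}, they commute and equal their own $p$th powers. Replace $x$ by a joint eigenvector that generates $\m$ together with $y$. After multiplying it by a monomial in the $a_i$, we have $\theta_i(x)=0$ for $i\geq1$. Also $\theta_0(x)=-bx$ with $0<b<p$, since the linear part of $\theta_0$ is invertible. All these derivations kill $xy^b$. Their field of constants has degree $p$ over the $p$th powers, so it is generated by $xy^b$ as well as by $t$. This gives the normal form.

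It remains to find an invariant branch at a toric point. Blow it up, and work in the chart $x=x_1y$. The exceptional curve is invariant. At the origin, the coefficient of $dx_1$ in $\omega/y$ is $y$ times a unit, and the coefficient of $dy$ is $(\alpha+\beta)x_1$ modulo $y$. So the origin is simple. By the first paragraph it lies on a regular invariant branch transversal to the exceptional curve. The image of this branch is the one we want.
\end{proof}

Write $\ell(x)$ for the number of curves of $Z$ over a special point $x$. If $x$ is toric, these form a Hirzebruch--Jung chain of projective lines over $k(x)$, of determinant $p$. If $b=1$, all of them are $(-2)$-curves and $\ell(x)=p-1$. Otherwise one of them has self-intersection at most $-3$, so the determinant is at least $2\ell(x)+1$. Since $b=1$ exactly when $d\omega$ vanishes at $x$, a toric point satisfies
\begin{equation}\label{length}
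\ell(x)\leq p-1,\qquad\text{and}\qquad \ell(x)\leq\frac{p-1}2\ \text{ if }d\omega(x)\neq0 .
\end{equation}

\subsection{Surfaces whose special points are toric}

For any $X$, define the rational number $W$ by \eqref{euler}.

\begin{lemma}\label{toricformula}
If all special points are toric, then $W=\sum_x\bigl(p-1-\ell(x)\bigr)\deg x$. If there are none, then $W=0$ in every characteristic.
\end{lemma}

\begin{proof}
Let $\sQ$ be the double dual of $\Omega_X/\OO_X(N)$, which is a vector bundle. In the coordinates of Lemma \ref{toric}, it has the basis formed by $\eta=dx/x$ and the $da_i$. The subsheaf $\Omega_X/\OO_X(N)$ has colength one at each special point. So
$$\ch_2(\Omega_X)=\tfrac12N^2+\ch_2(\sQ)-\sum_x\deg x .$$

Let $\psi=\varphi\circ\pi$, and let $\sG$ be the saturation of the image of $\psi^*\Omega_X$ in $\Omega_Z$. Let $T$ be the reduced exceptional divisor of $\pi$. By \eqref{fourterm}, $\sG=\psi^*\sQ$ away from $T$.

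In a toric chart of $Z$, with coordinates $v,v'$, we have $x=v^jv'^{j'}$ and $\eta=j\,dv/v+j'\,dv'/v'$. The order of $x$ along a curve of $T$ lies strictly between $0$ and $p$. Along the two other toric curves it is $0$ or $p$. Hence $\eta$ is a section of $\Omega_Z(T)$ whose zero scheme is the reduced set $\Xi$ of nodes of $T$. It follows that
$$\psi^*\sQ/\sG\cong\OO_T,\qquad\Omega_Z/\sG\cong\OO_Z(M)\otimes\mathcal I_\Xi$$
for some divisor $M$. Therefore
$$\ch_2(\Omega_Z)=p\ch_2(\sQ)+\tfrac12T^2+\tfrac12M^2-\sum_x(\ell(x)-1)\deg x .$$

Comparing first Chern classes gives $M\equiv\pi^*C+T+(K_Z-\pi^*K_Y)$. So
$$M^2=C^2+T^2+2K_Z\cdot T+K_Z^2-K_Y^2.$$
We also have $T^2+K_Z\cdot T=-2\sum\deg x$ and $N^2=pC^2$. Altogether,
$$\ch_2(\Omega_Z)-p\ch_2(\Omega_X)=\frac{K_Z^2-K_Y^2}2-\frac{p^2-1}2C^2+\sum_x\bigl(p-1-\ell(x)\bigr)\deg x .$$
Substituting \eqref{noether} and $K_Y=H-D$ gives the claim.
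\end{proof}

\subsection{Reduction of singularities}

Let $\tilde X\to X$ be the blow-up of a special point $x$, and define $\tilde Y,\tilde Z,\tilde W$ accordingly. Let $E$ be the pull-back to $\tilde Y$ of the exceptional curve. Then
$$E^2=-p\deg x,\qquad\tilde H=H+E,\qquad\tilde D=D+\frac{(p-1)m}{p}E .$$
The morphism $\tilde Z\to Z$ is a sequence of blow-ups of closed points over $x$. Let $c(x)$ be the sum of their degrees over $k(x)$. Substituting in \eqref{euler}, we find
\begin{equation}\label{blowup}
W=\tilde W+\bigl((p-1)(m^2-m)-p+c(x)\bigr)\deg x .
\end{equation}

We therefore define integers $W(x)$ recursively. If $x$ is toric, put $W(x)=p-1-\ell(x)$. Otherwise put
\begin{equation}\label{recursion}
W(x)=(p-1)(m^2-m)-p+c(x)+\sum_{x'}[k(x'):k(x)]\,W(x'),
\end{equation}
where $x'$ runs over the special points of $\tilde X$ above $x$. Counting exceptional curves gives $c(x)\geq1+\sum\ell(x')-\ell(x)$. So if each $x'$ has $W(x')\geq0$ or $k(x')=k(x)$, then
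\begin{equation}\label{recursion2}
W(x)+\ell(x)\geq(p-1)(m^2-m-1)+\sum_{x'}\bigl(W(x')+\ell(x')\bigr).
\end{equation}

\begin{lemma}\label{local}
For every special point the recursion terminates, and
$$W(x)\geq0,\qquad W(x)+\ell(x)\geq p-1 .$$
\end{lemma}

\begin{proof}
We use induction on $\nu$. For a toric point, apply \eqref{length}. If $m\geq2$, then all points $x'$ have smaller $\nu$ by \eqref{milnor}. So \eqref{recursion} and \eqref{recursion2} give the claim, and even $W(x)\geq p-2$. This includes the radial points, which have no special points above them. In particular:
\begin{equation}\label{half}
\text{a simple point at which }d\omega\neq0\text{ has }W\geq(p-1)/2 .
\end{equation}

It remains to treat a nilpotent point, which we call $o$. It has $m=1$. Blow it up, with exceptional curve $E_1$. After the substitution $x\mapsto xy$, the saturated form is
$$\omega_1=(x^2+yU)\,dy+y(x+yV)\,dx+y\sum C_i\,da_i ,$$
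with $U,V,C_i$ regular. The origin $o_1$ of this chart is the only special point on $E_1$. The linear part of $\omega_1$ there is $y\bigl(q\,dy+\sum C_i(o_1)\,da_i\bigr)$, where $q:=U(o_1)$. Lemma \ref{orderone} forces $C_i(o_1)=0$.

Blow up $o_1$, with exceptional curve $E_2$. After the substitution $y\mapsto xy$ we can write $U=q+xU'$ and $C_i=xC_i'$. The pull-back of $\omega_1$ is $x\omega_2$, where
$$\omega_2=x\bigl(x+qy+xyU'\bigr)dy+y\bigl(2x+qy+xy(U'+V)\bigr)dx+xy\sum C_i'\,da_i .$$
The origin $o_2$ of this chart is $E_1\cap E_2$.

\smallskip
\emph{Case $q=0$.}
Then $x$ divides $\omega_2$ exactly once, so $m(o_1)=2$. The point $o_2$ is simple. By Lemma \ref{orderone}, its linear part is $x\,dy+2y\,dx$, so \eqref{half} applies to it. Two applications of \eqref{milnor} show that the multiplicities $\nu$ of the special points on $E_2$ add up to at most $\nu(o)$. So the induction hypothesis applies to those other than $o_2$. We obtain
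$$W(o)\geq-p+(p-2)+\frac{p-1}2\geq0,$$
and \eqref{recursion2} gives $W(o)+\ell(o)\geq(p-1)(-1+1+1)$.

\smallskip
\emph{Case $q\neq0$.}
Then $o_1$ is again nilpotent, so $m(o_1)=1$ and $o_2$ is the only special point above it. Blow up $o_2$, with exceptional curve $E_3$. We have $m(o_2)=2$. In the chart $y=xs$ the saturated form is
$$\omega_3=x\bigl(1+qs+x(\cdots)\bigr)ds+s\bigl(3+2qs+x(\cdots)\bigr)dx+s\sum C_i'\,da_i .$$
The point $s=0$ of $E_3$ is simple, so Lemma \ref{orderone} gives $C_i'(o_2)=0$. Hence $E_3$ has exactly three special points, all simple and rational over $k(o)$:
$$\begin{array}{c|c}
\text{point}&\text{linear part, up to a unit}\\ \hline
s=0\ \ (\text{on }E_1)&x\,ds+3s\,dx\\
s'=1/s=0\ \ (\text{on }E_2)&y\,ds'+2s'\,dy\\
s''=s+\frac3{2q}=0&x\,ds''+(6s''+\text{const}\cdot x)\,dx
\end{array}$$
Thus \eqref{recursion2} gives $W(o)+\ell(o)\geq(p-1)(-1-1+1+3)$. If $p\geq7$, then \eqref{half} applies to all three points, and
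$$W(o)\geq-2p+(p-2)+\frac{3(p-1)}2=\frac{p-7}2\geq0 .$$

If $p=5$, then \eqref{half} applies to the first two points, so
$$W(o)\geq-3+c(o)+c(o_1)+c(o_2).$$
It suffices to find three curves that can be contracted on the resolution of the new cover. The curves $E_1$ and $E_2$ are invariant, and have self-intersections $-3$ and $-2$ over $k(o)$. Each contains one special point, which is toric. The chain above that point consists of a $(-2)$-curve and a $(-3)$-curve. The reduced preimages of $E_1$ and $E_2$ map isomorphically onto them, and have self-intersections $-3/5$ and $-2/5$. By Lemma \ref{toric}, each strict transform meets one end of its chain transversally. This lowers the self-intersection by $3/5$ at the $(-2)$-end and by $2/5$ at the $(-3)$-end. The results are integers. So both strict transforms are $(-1)$-curves, and the second meets a $(-2)$-curve. These three curves can be contracted in turn.
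\end{proof}

\begin{proof}[Proof of Proposition \ref{comparison}(2)]
By Lemma \ref{local}, finitely many blow-ups of non-toric special points make all special points toric. Lemma \ref{toricformula} and \eqref{blowup} then give $W=\sum_xW(x)\deg x$. Each $\deg x$ is a positive integer, by \S\ref{ss:regular}. If $Y$ is not regular, there is at least one special point. Lemma \ref{local} finishes the proof.
\end{proof}

\section{The construction of regular surfaces with small Euler characteristic}\label{s:examples}

\subsection{Set-up}

Let $k'=\F_p(\alpha_1,\dots,\alpha_s)$ and $k=k'^p$, and let $Y$ be a smooth surface over $k'$. Suppose that $\theta:\OO_Y\to\OO_Y(C)$ is a nowhere vanishing $p$-closed derivation, and that $k$ is exactly the subfield of $k'$ that it kills. Let $\varphi:Y\to X$ be the quotient by $\theta$.

By \cite[\S2.1]{Mad}, $X$ is a regular surface, $\varphi$ is flat of degree $p$, and $\varphi^*\Omega_X\to\Omega_Y$ has constant rank with cokernel $\OO_Y(C)$. We have $H^0(X,\OO_X)=k$. After a separable extension of $k$, we are in the situation of \S\ref{ss:setup} for $t=\alpha_1^p$, with no special points. Proposition \ref{comparison} gives $\varphi^*K_X\sim K_Y+(p-1)C$. Computing the invariants of $X$ over $k$ and those of $Y$ over $k'$, it also gives
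\begin{equation}\label{examples}
\begin{aligned}
K_X^2&=p^{s-1}\bigl(K_Y+(p-1)C\bigr)^2,\\
12\chi(\OO_X)&=p^{s-1}\bigl(12\chi(\OO_Y)+3(p-1)K_Y\cdot C+(p-1)(p-2)C^2\bigr).
\end{aligned}
\end{equation}

In the examples, $\theta$ comes from a homogeneous derivation of the coordinate ring with $\theta^p=0$. It is then $p$-closed by Hochschild's formula $(f\theta)^p=f^p\theta^p+(f\theta)^{p-1}(f)\,\theta$.

\subsection{Examples that attain the bound}

Let $p\geq5$, $k'=\F_p(\alpha)$, $t=\alpha^p$ and $Y=\PP^2_{k'}$. Consider the derivation of $k'[x_0,x_1,x_2]$ given by
$$\theta=\sum_{i=0}^2x_i^2\,\partial_{x_i}+(x_0+x_1+x_2)\,\alpha\,\partial_\alpha .$$
It has degree one. We have $\theta^p(x_i)=p!\,x_i^{p+1}=0$, and $\theta$ kills $\alpha/(x_0x_1x_2)$. Hence $\theta^p=0$.

On the chart $x_0\neq0$, with coordinates $y_i=x_i/x_0$, we have
$$x_0^{-1}\theta=(y_1^2-y_1)\partial_{y_1}+(y_2^2-y_2)\partial_{y_2}+(1+y_1+y_2)\,\alpha\,\partial_\alpha .$$
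Where the first two coefficients vanish, $1+y_1+y_2$ equals $1$, $2$ or $3$, which is non-zero. By symmetry, $\theta$ vanishes nowhere. Let $X_p$ be the quotient.

\begin{proof}[Proof of Main Theorem (1)]
Since $\theta(\alpha)\neq0$, the surface $X_p$ is regular with field of constants $\F_p(t)$. Its base change to $k'$ is integral and birational to $Y$, so $X_p$ is geometrically integral. Here $C$ is a line, so $K_{X_p}$ pulls back to $\OO(p-4)$ and is ample. By \eqref{examples} with $s=1$, we have $K_{X_p}^2=(p-4)^2$ and
$$12\chi(\OO_{X_p})=12-9(p-1)+(p-1)(p-2)=p^2-12p+23.\qedhere$$
\end{proof}

\subsection{Examples in characteristics two and three}\label{ss:low}

Let $k'=\F_p(\alpha_{ij}:i,j\in\{0,1\})$ and $Y=\PP^1\times\PP^1$. For integers $a,b\geq1$, put
$$\theta=\sum_{i,j}x_i^ay_j^b\,\partial_{\alpha_{ij}} .$$
This derivation vanishes nowhere and has $\theta^p=0$. It kills only the $p$th powers in $k'$. The divisor $C$ has bidegree $(a,b)$, so $K_X$ pulls back to bidegree $\bigl((p-1)a-2,\,(p-1)b-2\bigr)$. By \eqref{examples},
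$$\chi(\OO_X)=4(2-a-b)\ \text{ if }p=2,\qquad\chi(\OO_X)=9(3-3a-3b+ab)\ \text{ if }p=3 .$$
This gives the following regular surfaces with $K_X$ nef.
$$\begin{array}{c|ccc|ccc}
p&2&2&2&3&3&3\\ \hline
(a,b)&(2,2)&(2,3)&(3,3)&(1,1)&(1,2)&(2,2)\\
\text{Kodaira dimension}&0&1&2&0&1&2\\
\chi(\OO_X)&-8&-12&-16&-18&-36&-45
\end{array}$$

\begin{proof}[Proof of the Corollary]
A regular surface of non-negative Kodaira dimension has a regular minimal model with the same $\chi(\OO)$. On this model $K$ is nef, and $K^2>0$ exactly when the surface is of general type. The coefficient in \eqref{main} is positive for $p\geq11$. This proves the non-existence statements in (1) and (2). The existence statements follow from $X_5$, $X_7$ and the table above. If $K_X\equiv0$, then $h^2(X,\OO_X)\leq1$, so $\chi(\OO_X)\geq0$ gives $h^1(X,\OO_X)\leq2$.

In (3), inequality \eqref{main} shows that the minimal model program for $X$ ends in a Mori fibre space. A regular del Pezzo surface is smooth for $p\geq11$ \cite{BT}, so it has $\chi(\OO)=1$. Hence the outcome is a conic bundle over a curve $B$ with $\chi(\OO_B)=\chi(\OO_X)<0$.
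\end{proof}

\section{Future research directions}

\begin{question}
Let $p\in\{2,3\}$. Is $\chi(\OO_X)/K_X^2$ bounded below on minimal regular surfaces of general type? If so, what is the infimum?
\end{question}

The examples of \S\ref{ss:low} show that a lower bound must be negative. The list in Lemma \ref{mori} would have to include the irregular del Pezzo surfaces of \cite{Mad,Tan26}, and Lemma \ref{small} has no content for these $p$.

\begin{question}
Can the regular surfaces of general type with $\chi(\OO_X)\leq0$ be classified when $p=5$ or $7$?
\end{question}

The Main Theorem describes the geometric normalization only in the extremal case. In view of \cite{Tan26}, it would also be interesting to know whether $\chi(\OO_X)$ is unbounded below in these characteristics.

\begin{thebibliography}{CWZ}

\bibitem[BT]{BT} F.~Bernasconi and H.~Tanaka, \emph{On del Pezzo fibrations in positive characteristic}, J. Inst. Math. Jussieu \textbf{21} (2022).

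\bibitem[BM]{BM} E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, in Complex analysis and algebraic geometry, Iwanami Shoten, 1977.

\bibitem[Bru]{Bru} M.~Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem[CWZ]{CWZ} J.~Chen, C.~Wang and L.~Zhang, \emph{Effective nonvanishing of $K$-trivial regular surfaces over imperfect fields}, arXiv:2610.09542.

\bibitem[Eke]{Eke} T.~Ekedahl, \emph{Foliations and inseparable morphisms}, in Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Amer. Math. Soc., 1987.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gir]{Gir} J.~Giraud, \emph{Forme normale d'une fonction sur une surface de caract\'eristique positive}, Bull. Soc. Math. France \textbf{111} (1983).

\bibitem[Gu]{Gu} Y.~Gu, \emph{On algebraic surfaces of general type with negative $c_2$}, Compos. Math. \textbf{152} (2016).

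\bibitem[GSZ]{GSZ} Y.~Gu, X.~Sun and M.~Zhou, \emph{Slope inequalities and a Miyaoka--Yau type inequality}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[Lip]{Lip} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978).

\bibitem[Mad]{Mad} Z.~Maddock, \emph{Regular del Pezzo surfaces with irregularity}, J. Algebraic Geom. \textbf{25} (2016); arXiv:1304.5555.

\bibitem[PW]{PW} Zs.~Patakfalvi and J.~Waldron, \emph{Singularities of general fibers and the LMMP}, Amer. J. Math. \textbf{144} (2022).

\bibitem[RS]{RS} A.~N. Rudakov and I.~R. Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976).

\bibitem[Sch]{Sch} S.~Schr\"oer, \emph{Weak del Pezzo surfaces with irregularity}, Tohoku Math. J. \textbf{59} (2007).

\bibitem[Sei]{Sei} A.~Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. \textbf{90} (1968).

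\bibitem[SB]{SB} N.~I. Shepherd-Barron, \emph{Geography for surfaces of general type in positive characteristic}, Invent. Math. \textbf{106} (1991).

\bibitem[Tan18]{Tan18} H.~Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem[Tan26]{Tan26} H.~Tanaka, \emph{Unboundedness of regular del Pezzo surfaces over imperfect fields}, arXiv:2611.24087.

\bibitem[Tate]{Tate} J.~Tate, \emph{Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. \textbf{3} (1952).

\bibitem[WZ]{WZ} C.~Wang and L.~Zhang, \emph{Geometric singularities of regular surfaces with nef anti-canonical divisors over imperfect fields}, arXiv:2604.05293.

\end{thebibliography}

\end{document}
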